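\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newenvironment{Proof}{\noindent\textbf{Proof:}\ }{\hfill$\square$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ch}{\mathfrak{ch}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\e}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Two-dimensional holonomy, ribbon surface braids\\ and the Kontsevich integral of knotted surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
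\maketitle

\begin{abstract}
We determine how much of a closed connected oriented surface in $S^4$ can be seen by the holonomy of the Knizhnik--Zamolodchikov connection. Say that an invariant has finite order if, on surface braids, it is a linear function of a part of bounded degree of the Kontsevich integrals of the monodromy. This includes the coefficients of any invariant obtained from the two-dimensional holonomy of flat formal 2-connections on configuration spaces, with arbitrary contributions from the branch points. We prove that invariants of finite order are constant in each positive genus, and that on 2-knots they are exactly the polynomials in the odd coefficients of $\log\Delta(e^h)$, where $\Delta$ is the Alexander polynomial. The main step shows that, to any given order and in large degree, the surface braids of ribbon surfaces are Zariski dense among all surface braids.
\end{abstract}
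\tableofcontents

\section{Introduction}

The Lie algebra $\ch_n$ of horizontal chord diagrams has generators $r_{ab}=r_{ba}$, one for each pair among $n$ strands, and relations
$$[r_{ab},r_{cd}]=0,\qquad [r_{ab},r_{ac}+r_{bc}]=0\qquad (a,b,c,d \textrm{ distinct}).$$
These relations express the flatness of the Knizhnik--Zamolodchikov (KZ) connection on the space of configurations of $n$ points in $\C$. The holonomy of this connection is the Kontsevich integral of a braid. After regularization at maxima and minima it becomes the universal Vassiliev invariant of knots \cite{Kon,BN}.

One dimension higher, every closed oriented surface in $S^4$ is the closure of a surface braid \cite{Ka}. This is a two-parameter family of configurations, in which two points collide over finitely many branch points. Cirio and Faria Martins \cite{CF1,CF2} lifted the KZ connection to a flat 2-connection, and asked for an extension of its holonomy across branch points \cite[Problem 3]{CF1}. Faria Martins \cite{FM} then constructed two-dimensional holonomy over crossed modules of Hopf algebras, with the stated aim of extending the Kontsevich integral to knotted surfaces. Kemp \cite{Ke} has since used this 2-connection to construct structure maps for braided monoidal 2-categories. Our question is which invariants of knotted surfaces this programme can produce.

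The closest earlier result concerns ribbon 2-knots. Habiro, Kanenobu and Shima \cite{HKS} defined finite type invariants for them, and Habiro and Shima \cite{HS} proved that these are the polynomials in the coefficients of the Alexander polynomial. See also Bar-Natan and Dancso \cite{BD}. That theory starts from a ribbon presentation, which most knotted surfaces do not have. Kamada \cite{Ka2} and Iwakiri \cite{Iw} studied different notions of finite type, based on crossing changes of immersed surfaces. The Bott--Cattaneo--Rossi integrals \cite{CR} give particular perturbative invariants of higher-dimensional knots. Watanabe \cite{Wa} related them to the Alexander polynomial, and Leturcq \cite{Le} expressed them through Reidemeister torsion. We will see that for 2-knots this torsion is all that the KZ holonomy detects.

\subsection{Plan of the paper}

\subsubsection{Setting}
A \emph{surface} is a smooth closed connected oriented surface in $S^4$, up to isotopy. A \emph{2-knot} is a surface of genus zero. A surface is presented by an equation in a braid group:
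$$\prod_{i=1}^m g_i\,\sigma_1^{\pm1}\,g_i^{-1}=1.$$
An invariant has \emph{order $\le k$} if it is a Vassiliev invariant of order $\le k$ of the tuple $(g_1,\dots,g_m)$; see Definition \ref{order}.

For a 2-knot $K$, let $\Delta_K(t)$ be the order of the $\Q[t^{\pm1}]$-module given by the first rational homology of the infinite cyclic cover of the complement. Put
$$\log\frac{\Delta_K(e^h)}{\Delta_K(1)}=\sum_{j\ge1}\alpha_j(K)\,h^j .$$
The $\alpha_j$ with $j\ge2$ do not depend on the normalization of $\Delta_K$. We give $\alpha_j$ weight $j$, and set it equal to zero in positive genus.

\subsubsection{Main results}
\begin{itemize}
\item[] {\bf Holonomy invariants have finite order} (Proposition \ref{hol}). If an invariant comes from the holonomy of flat formal 2-connections, with any elements inserted at the branch points, then its coefficient of $h^k$ has order $\le 2k$.

\item[] {\bf Density of ribbon surface braids} (Theorem \ref{dense}). Replace the braid group by its Malcev approximation of order $k$. If the number of strands is large, the solutions of the equation above that come from ribbon surfaces have every surface braid in their Zariski closure. So an invariant of finite order which vanishes on ribbon surfaces vanishes on all surfaces.

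\item[] {\bf Classification} (Theorem \ref{main}). An invariant has order $\le k$ if and only if it is constant in each positive genus and is given on 2-knots by a polynomial of weight $\le k$ in $\alpha_3,\alpha_5,\alpha_7,\dots$.

\item[] {\bf The Kontsevich integral of a knotted surface} (Corollary \ref{cor}). The universal invariant of finite order consists of the genus and, for 2-knots, the torsion $\Delta_K(t)/\Delta_K(t^{-1})$. No holonomy invariant contains more information. In particular, none distinguishes a spun or twist-spun knot from the unknot.
\end{itemize}

Section 2 collects preliminaries and Section 3 constructs invariants of finite order. Section 4 proves the density theorem and Section 5 the classification. We borrow two ideas. Spanning a tangent space by twist flows is familiar from character varieties \cite{GX}. Moving a redundant cancelling pair of branch points is the device behind the Conway--Parker theorem \cite{FV}. We do not treat disconnected or non-orientable surfaces, and our results place no restriction on non-perturbative invariants such as quandle colourings.

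\section{Algebraic and topological preliminaries}

\subsection{Braids and the KZ holonomy}\label{kz}

Number the strands $0,\dots,n-1$. Let $B_n$ and $P_n$ be the braid group and the pure braid group. The generator $\sigma_i$ interchanges strands $i-1$ and $i$. Put $\sigma=\sigma_1$. A \emph{band} is a conjugate of $\sigma$, that is, the half twist along an embedded arc joining two punctures of the disk.

Fix $k\ge1$. Grade $\ch_n$ by $\deg r_{ab}=1$, and let $\g=\g^1\oplus\dots\oplus\g^{k+1}$ be its quotient by the terms of degree $>k+1$. The \emph{leading term} of an element is its lowest non-zero component. Put
$$U=\exp\g,\qquad C=\exp\g^{k+1},\qquad G=U\rtimes S_n,\qquad \ell(g)=\tfrac1{n!}\log g^{n!}\quad (g\in G).$$
The KZ holonomy is a homomorphism $Z\colon B_n\to G$. We normalize it so that $\ell(Z(b))$ has leading term $r_{ab}/2$ when $b$ is a band joining the punctures numbered $a$ and $b$. We often omit $Z$, and we write the adjoint and coadjoint actions by juxtaposition. The leading term of a pure braid $p$ means that of $\log Z(p)$.

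By Kohno's theorem \cite{Koh}, $U$ is the complex Malcev completion of the class $k+1$ nilpotent quotient of $P_n$. Thus $Z(P_n)$ is Zariski dense in $U$, and every homomorphism from $P_n$ to a complex unipotent group of class $\le k+1$ extends uniquely to $U$.

For distinct $a,b,c,d$, put $\eta(ab|cd)=r_{ac}-r_{bc}-r_{ad}+r_{bd}$.

\begin{Lemma}\label{lie}
\begin{enumerate}
\item Let $\tau_1,\dots,\tau_q$ be transpositions generating $S_n$, and let $\tau=(ab)$. For $i\geq2$,
$$\g^i=\sum_e(1-\tau_e)\g^i+\big[r_{ab},(\g^{i-1})^\tau\big].$$
\item If $n\ge5$, the ideal of $\ch_n$ generated by the $\eta(ab|cd)$ contains all elements of degree $\ge2$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
(1) The quotient by the first summand is the space of $S_n$-coinvariants. It is spanned by brackets $[r_{cd},x]$. Move $r_{cd}$ to $r_{ab}$ by a permutation, and then average $x$ over $\tau$.

(2) Modulo the ideal, $x_a=\frac12(r_{ab}+r_{ac}-r_{bc})$ is independent of $b$ and $c$, and $r_{ab}=x_a+x_b$. So $x_a+x_b$ commutes with the sum of any two of three further elements $x_c,x_d,x_e$, and hence with $x_c$. In the same way, $[x_a+x_b,x_c]=[x_a+x_d,x_c]=[x_b+x_d,x_c]=0$ gives $[x_a,x_c]=0$.
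\end{Proof}

\subsection{Surface braids}

\begin{Definition}[Systems]
A system of degree $n$ is a sequence $(g_i,\e_i)_{i=1}^m$ in $B_n\times\{\pm1\}$ such that the braids $b_i=g_i\sigma^{\e_i}g_i^{-1}$ satisfy $b_1\cdots b_m=1$, and their permutations generate $S_n$.
\end{Definition}

The signs add up to zero, so $m=2q$ is even. We group the entries into $q$ consecutive \emph{pairs}. A system is \emph{ribbon} if its $e$-th pair is $(g_e,-1),(g_e,+1)$ for each $e$. We then write $b_e=g_e\sigma g_e^{-1}$. We use the following facts, for which see \cite{Ka}.
\begin{enumerate}
\item[(S1)] A system has a \emph{closure}, which is a surface of genus $q-n+1$ depending only on the $b_i$. Every surface is a closure.
\item[(S2)] The closure is unchanged by simultaneous conjugation of the $b_i$. It is unchanged by \emph{stabilization}, which raises the degree by one and appends $\sigma_n^{-1},\sigma_n$. It is also unchanged by the \emph{Hurwitz moves}
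$$(g_i,\e_i),(g_{i+1},\e_{i+1})\longmapsto(b_ig_{i+1},\e_{i+1}),(g_i,\e_i).$$
\item[(S3)] The group of the closure is the quotient of the free group $\pi_1(D^2\setminus\{n\textrm{ points}\})$ by the relations $x=b_i(x)$.
\item[(S4)] The closure of a ribbon system is obtained from the trivial link of $n$ spheres, one for each puncture, by surgery along 1-handles whose cores are the arcs of the bands $b_e$. We call such closures \emph{ribbon surfaces}.
\end{enumerate}

By Hurwitz moves, a block of entries can pass to the left of the preceding block. Its $g_i$ are then multiplied on the left by the product of the $b_i$ in that preceding block. The \emph{pair moves} are the following two operations and their inverses.
\begin{enumerate}
\item[(P1)] A pair passes to the left of the preceding pair.
\item[(P2)] Let pair $l$ follow pair $f$. First pair $l$ passes to the left of the second entry of pair $f$. Then that entry passes to the left of pair $l$.
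\end{enumerate}
On ribbon systems, (P1) interchanges two pairs and (P2) replaces $g_l$ by $b_fg_l$. So pair moves can multiply $g_l$ by any element of the group generated by the other bands.

Define bands $s_1=\sigma_1$, $s_e=s_{e-1}\sigma_es_{e-1}^{-1}$ for $2\le e\le n-1$, and $s_e=s_1$ for $n\le e\le q$. Let $\tau_e$ be the permutation of $s_e$, so that $\tau_e=(0\,e)$ for $e<n$. Fix a ribbon system $x_0$ with bands $s_1,\dots,s_q$. A system is \emph{normal} if its signs, and the permutations of its $g_i$, are those of $x_0$.

\begin{Lemma}\label{normal}
Every system can be replaced by a normal one with the same degree and closure. A ribbon system of genus zero can be replaced by a normal ribbon system.
\end{Lemma}
\begin{Proof}
By the Clebsch--Hurwitz theorem (see \cite{Fu}), Hurwitz moves and conjugation make the permutations of the $b_i$ equal to $\tau_1,\tau_1,\dots,\tau_q,\tau_q$. Two of these are equal or do not commute. So the cube of a Hurwitz move preserves this sequence and interchanges two adjacent signs, and we can sort the signs. Finally, multiply each $g_i$ on the right by a suitable word in $\sigma_1,\sigma_3,\dots,\sigma_{n-1}$, which does not change $b_i$.

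For a ribbon system of genus zero, the transpositions are the edges of a tree. Pair moves slide one edge along another, so they turn this tree into the star centred at $0$. We finish as before.
\end{Proof}

\subsection{Invariants of finite order}

A complex function on a group is a \emph{polynomial of degree $\le k$} if its linear extension vanishes on $I^{k+1}$, where $I$ is the augmentation ideal. On $P_n$ these are the Vassiliev invariants of order $\le k$. They are the linear functions of the part of degree $\le k$ of the Kontsevich integral \cite{BN2}.

\begin{Definition}[Order]\label{order}
A complex-valued invariant $v$ of surfaces has order $\le k$ if the following holds for all $n$, $m$, signs $\e_i$ and braids $o_1,\dots,o_m\in B_n$. There is a polynomial $f$ of degree $\le k$ on $P_n^m$ such that, whenever $(p_io_i,\e_i)_i$ is a system, the value of $v$ on its closure is $f(p_1,\dots,p_m)$.
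\end{Definition}

No invariance is required of $f$ itself. By \ref{kz}, for each $n$ and $m$ there is then a regular function $f_v$ on $(G\times\{\pm1\})^m$ which is invariant under $C^m$ and computes $v$ on systems.

\section{Invariants derived from holonomy}

\subsection{Two-dimensional holonomy with branch points}

\begin{Definition}[Holonomy algebra]
Let $A$ be a unital algebra and $\A=A[[h]]$. A holonomy algebra of degree $n$ is a $\C[[h]]$-algebra $\R=\bigoplus_{g\in B_n}\A u_g$, where $u_1=1$ and the $u_g$ are units normalizing $\A$, such that
$$u_gu_{g'}\in(1+h\A)u_{gg'},\qquad u_pau_p^{-1}\equiv a \bmod h\quad(p\in P_n,\ a\in\A).$$
A lift $\tilde g$ of $g$ is any element of $(1+h\A)u_g$.
\end{Definition}

Such algebras record two-dimensional holonomy. Take a flat, $S_n$-equivariant, fully primitive Hopf 2-connection \cite{FM} on the configuration space, for example the KZ 2-connection. Let its crossed module $\partial\colon \mathcal I\to \mathcal H$ act on $A$. This means that $A$ is an $\mathcal H$-module algebra, with an equivariant algebra map $\mathcal I\to A$ through which $\partial(\mathcal I)$ acts by the adjoint action, and with a compatible action of $S_n$. By the second Peiffer relation, $A=\mathcal I$ is an example.

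A loop $\gamma$ of unordered configurations has a holonomy $\phi_\gamma\in\operatorname{Aut}(\A)$. A homotopy of loops has a holonomy in $1+h\A$, which intertwines the two automorphisms. This element depends only on the two loops, since the 2-connection is flat and the configuration space is aspherical. Adjoin to $\A$ units $u_\gamma$ that implement $\phi_\gamma$ and multiply by concatenation, and identify the units of homotopic loops by means of the two-dimensional holonomy. The result is a holonomy algebra.

For a system, the product $\prod_i\tilde g_i\tilde\sigma^{\e_i}\tilde g_i^{-1}\in\A$ is the holonomy of the surface braid with small disks around the branch points removed. We let the branch points contribute arbitrary elements, which need not be invertible.

\begin{Definition}[Holonomy invariant]
An invariant $V$ of surfaces, with values in $\C[[h]]$, is a holonomy invariant if for all $n,m$ there are a holonomy algebra, elements $\theta^{\pm1}\in\A u_{\sigma^{\pm1}}$ (the superscript is a label), and a $\C[[h]]$-linear map $T\colon\A\to\C[[h]]$, such that
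$$V(\textrm{closure})=T\Big(\prod_{i=1}^m\tilde g_i\,\theta^{\e_i}\,\tilde g_i^{-1}\Big)$$
for all systems of degree $n$ and length $m$, and all lifts.
\end{Definition}

\begin{Proposition}\label{hol}
The coefficient of $h^k$ in a holonomy invariant has order $\le2k$.
\end{Proposition}
\begin{Proof}
Write $P_n=F_{n-1}\rtimes\dots\rtimes F_1$ with $F_i$ free. For $i<j$, the group $F_i$ normalizes $F_j$ and acts trivially on its abelianization \cite{FR}. Lift each $F_i$ homomorphically, and lift $p=w_{n-1}\cdots w_1$ to $\tilde p=\tilde w_{n-1}\cdots\tilde w_1$. As a vector space,
$$\cS:=\bigoplus_{p\in P_n}\A u_p=\A\otimes\C F_{n-1}\otimes\dots\otimes\C F_1 .$$
Let $\cS_j$ be the tensor product filtration in which $h$ has weight $2$ and the augmentation ideals have weight $1$.

This filtration is multiplicative, as we see by adjoining one factor at a time. For $w\in F_i$, conjugation by $\tilde w$ changes $a\in\A$ by an element of $h\A$. It changes $\tilde y-1$, for $y\in F_j$ and $j>i$, by an element of weight $\ge2$. So it acts trivially on the associated graded of the algebra built so far. The identity
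$$(\tilde w-1)s=(\tilde ws\tilde w^{-1})(\tilde w-1)+(\tilde ws\tilde w^{-1}-s)$$
then gives the next step. The same argument in $\C P_n$ shows that $I^j$ lies in the $j$-th term of the tensor product filtration there.

Thus the filtration of $\cS$ is generated by $\A$ in weight $0$, by the elements $\tilde p-1$ for all lifts of pure braids in weight $1$, and by $h$ in weight $2$. It is therefore preserved by conjugation with each $u_g$. Hence $\R_j=\cS_j\R$ is a multiplicative filtration of $\R$, and $\R_j\cap\cS=\cS_j$.

Call a map from $P_n^m$ to a filtered algebra \emph{filtered} if it sends $I^j$ into the $j$-th term. Constants and the maps $p\mapsto\tilde p_i^{\pm1}$ are filtered. Pointwise products of filtered maps are filtered, because the coproduct sends $I^j$ into $\sum_a I^a\otimes I^{j-a}$. So
$$W(p)=\prod_i\tilde p_i\,u_{o_i}\theta^{\e_i}u_{o_i}^{-1}\,\tilde p_i^{-1}$$
is filtered. If some $p$ gives a system, then $W$ takes all its values in $\cS$. The left $\A$-linear map $\varepsilon\colon\cS\to\A$ with $\varepsilon(\tilde p)=1$ sends $\cS_{2k+1}$ into $h^{k+1}\A$. The coefficient of $h^k$ in $T\varepsilon W$ is the required polynomial.
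\end{Proof}

\subsection{The torsion of a 2-knot}\label{burau}

Let $\Lambda=\Q[t^{\pm1/2}]$, with the involution $t^{1/2}\mapsto t^{-1/2}$. We use Squier's form \cite{Sq} of the reduced Burau representation. It has a basis $v_1,\dots,v_{n-1}$ and an invariant Hermitian form, with
$$\langle v_i,v_i\rangle=t^{1/2}+t^{-1/2},\qquad\langle v_i,v_{i\pm1}\rangle=-1,\qquad \sigma_i^{\pm1}u=u-t^{\pm1/2}\langle u,v_i\rangle v_i,$$
all other products of basis vectors being zero. At $t^{1/2}=1$ this is the reflection representation of $S_n$.

Given a system, put $w_i=g_iv_1$. By (S3) and Fox calculus, the Alexander module of the closure, with scalars extended to $\Lambda$, is $\Lambda^{n-1}/\sum_i\Lambda w_i$. So for a 2-knot, $\Delta_K$ is the greatest common divisor of the maximal minors of the matrix $W=(w_1,\dots,w_m)$.

\begin{Proposition}\label{odd}
For odd $j\ge3$, the invariant $\alpha_j$ has order $\le j$.
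\end{Proposition}
\begin{Proof}
We may take $m=2n-2$. The vectors $w_i'=b_1\cdots b_{i-1}w_i$ span the same submodule as the $w_i$. Let $W'$ be their matrix. For every $u$,
$$0=(1-b_1\cdots b_m)u=\sum_it^{\e_i/2}\langle u,w_i\rangle w_i'.$$
The form is non-degenerate over the field of fractions, so $W'\operatorname{diag}(t^{\e_i/2})\,\overline W^{\,T}=0$. Both $W$ and $W'$ have rank $m/2$. Their complementary maximal minors are therefore proportional: there is a rational function $\lambda$ such that, for all $S$ with $|S|=n-1$,
$$\det W'_S=\lambda\,\overline{\det W_{S^c}}\quad\textrm{up to a sign and a power of }t^{1/2}.$$
Taking greatest common divisors gives $\lambda=\Delta_K(t)/\Delta_K(t^{-1})$, up to a unit of $\Lambda$.

Choose $S$ with $\det W'_S\neq0$ at $t^{1/2}=1$. This choice depends only on the permutations of the $g_i$. As $\Delta_K(1)\ne0$, also $\det W_{S^c}\neq 0$ there. Put $t=e^h$. The coefficient of $h^j$ in the logarithm of $\det W'_S/\overline{\det W_{S^c}}$ is then $2\alpha_j$.

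Pure braids act as the identity modulo $h$. So the entries of $W'$ and $\overline W$ are filtered maps from $P_n^m$ to $\C[[h]]$, with its $h$-adic filtration. The two determinants are filtered as well, with constant terms independent of $p$. Hence their logarithms are filtered.
\end{Proof}

\section{The density of ribbon surface braids}

In this section $n\ge4k+8$ and $q\ge n-1$.

\subsection{Formal systems}

Define \emph{formal systems} in the same way as systems, with $G$ in place of $B_n$. They form an algebraic variety $\X\subset(G\times\{\pm1\})^{2q}$, on which Hurwitz moves act by automorphisms. Let $X$ be the open and closed subset of normal formal systems. Let $L\cong U^q$ be the subvariety of $X$ formed by the ribbon ones.

\begin{Lemma}\label{smooth}
The variety $X$ is smooth and irreducible, and its tangent spaces are given by the linearization of the equation $b_1\cdots b_m=1$.
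\end{Lemma}
\begin{Proof}
In this proof let $\tau_i$ be the permutation of the $i$-th entry. By the Jordan decomposition, we can use coordinates $u_i\in U$ such that $b_i=u_i\tau_ie^{z_i}u_i^{-1}$. Here $z_i$ is a fixed $\tau_i$-invariant element, with leading term $z_i^1=\pm r_{ab}/2$ if $\tau_i=(ab)$. Write uniquely $u_i=e^{a_i}e^{c_i}$, with $\tau_ia_i=-a_i$ and $\tau_ic_i=c_i$. Then
$$b_i=e^{a_i}\exp\big(e^{\ad c_i}z_i\big)e^{a_i}\,\tau_i .$$
Superscripts will denote degrees. The degree $j$ component of $\log(b_1\cdots b_m)$ is
$$\sum_i\big(\pm2a_i^j+[c_i^{j-1},z_i^1]\big)+\big(\textrm{a polynomial in the }a_i^{j'},c_i^{j'-1}\textrm{ with }j'<j\big).$$
For $j=1$ we get a linear equation. For $j\ge2$ the displayed linear map of $(a^j,c^{j-1})$ is onto $\g^j$, by Lemma \ref{lie}(1). Solving one degree at a time exhibits $X$, as a scheme, as an iterated bundle of affine spaces.
\end{Proof}

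Let $\Y\subset\X$ be the Zariski closure of the set of formal systems that are congruent modulo $C^m$ to a system whose closure is a ribbon surface. It contains $L$ and is invariant under Hurwitz moves. Also $\Y\cap X$ is invariant under the following algebraic flows, and under the conjugates of (F3) by Hurwitz moves.
\begin{enumerate}
\item[(F1)] $g_i\mapsto e^{ta_i}g_i$ for all $i$, where $(a_i)\in(\g^{k+1})^m$ solves the linearized equation. On $\g^{k+1}$ this equation is the same at all points of $X$.
\item[(F2)] $g_i\mapsto g_i\,e^{t\log z}$ for one $i$, where $z\in P_n$ commutes with $\sigma$.
\item[(F3)] $g_i\mapsto e^{t\ell(b_ib_{i+1})}g_i$ and $g_{i+1}\mapsto e^{t\ell(b_ib_{i+1})}g_{i+1}$, for one $i$.
\end{enumerate}
For (F1) this holds by definition. For $t\in n!\,\mathbb Z$, the other two flows come from operations on systems which preserve the closure: (F2) does not change the $b_i$, and (F3) acts on them as a power of a Hurwitz move. These values of $t$ are Zariski dense in $\C$.

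\subsection{Conormal vectors as cocycles}

At a ribbon formal system, write the variations of the two entries of pair $e$ as $a_eg_e$ and $a_e'g_e$. Put $\nu_e=a_e-a_e'$. The product of the two braids of this pair equals $1$, and its variation is $(1-b_e^{-1})\nu_e$. So the linearized equation is
\begin{equation}\label{lin}
\sum_e(1-b_e^{-1})\nu_e=0,
\end{equation}
and the vectors tangent to the ribbon locus are those with $\nu=0$.

Let $F$ be the free group on $y_1,\dots,y_q$, and let $F_l$ be the subgroup generated by the $y_e$ with $e\ne l$. Define $\rho\colon F\to B_n$ by $\rho(y_e)=s_e$. We call $u\in F$ pure if $\rho(u)$ is pure. Let $M=\g^*$. A functional on $T_{x_0}X$ which vanishes on $T_{x_0}L$ has the form
\begin{equation}\label{pair}
\sum_e\langle\xi(y_e),\nu_e\rangle
\end{equation}
for a cocycle $\xi\colon F\to M$, meaning that $\xi(uw)=\xi(u)+u\,\xi(w)$. By \eqref{lin}, this functional is zero exactly when $\xi$ is a coboundary.

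\begin{Lemma}\label{conormal}
Suppose that \eqref{pair} vanishes on the velocities at $x_0$ of all the flows above. After subtracting a coboundary from $\xi$, the following hold.
\begin{enumerate}
\item[(C1)] The values of $\xi$ vanish on $\g^{k+1}$.
\item[(C2)] $\langle\xi(y_e),\log z\rangle=0$ for all $z\in P_n$ commuting with $s_e$.
\item[(C3)] $\langle\xi(w),\ell(\rho(w))\rangle=0$ for all $w=y_e\,gy_l^{-1}g^{-1}$ with $e\ne l$ and $g\in F_l$.
\end{enumerate}
Conditions (C2) and (C3) are unaffected by adding coboundaries.
\end{Lemma}
\begin{Proof}
The flows (F1) show that the restriction of $\xi$ to $\g^{k+1}$ is a coboundary, which gives (C1). The flows (F2) give (C2).

For (C3) we follow a basis of $F$ through the pair moves. Let (P1) permute the basis, and let (P2) replace $y_l$ by $y_l^*=y_fy_ly_f^{-1}$. At each stage the bands are the images of the basis elements. We claim that \eqref{pair} is preserved. The move (P1) just permutes the $\nu_e$. The move (P2) gives
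$$b_l^*=b_fb_lb_f^{-1},\qquad\nu_l^*=b_f\nu_l,\qquad\nu_f^*=\nu_f-\big(1-(b_l^*)^{-1}\big)\nu_l^*,$$
while $\xi(y_l^*)=b_f\xi(y_l)+(1-b_l^*)\xi(y_f)$. Substituting in \eqref{pair} proves the claim.

Use pair moves to replace $y_l$ by $y=gy_lg^{-1}$ and to put pair $l$ just after pair $e$. Apply (F3) to the two adjacent entries of these pairs, whose product is $\rho(w)$. With $\ell=\ell(\rho(w))$, the velocity has $\nu_e=-\ell$ and $\nu_l=\ell$. Since $\xi(w)=\xi(y_e)-w\,\xi(y)$ and $w$ fixes $\ell$, the value of \eqref{pair} is $-\langle\xi(w),\ell\rangle$.

The last assertion holds because (C2) and (C3) concern values of \eqref{pair} on $T_{x_0}X$.
\end{Proof}

\subsection{Rigidity}

\begin{Proposition}\label{rigid}
A cocycle $\xi\colon F\to M$ satisfying (C1), (C2) and (C3) is a coboundary.
\end{Proposition}
\begin{Proof}
The cocycle defines a homomorphism $\hat\rho(w)=(\xi(w),Z\rho(w))$ from $F$ to $\hat G=M\rtimes G$. The Lie algebra $M\oplus\g$ of $\hat G$ has the invariant symmetric form
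$$\big((\lambda,x),(\lambda',x')\big)=\langle\lambda,x'\rangle+\langle\lambda',x\rangle .$$
Define $\ell$ on $\hat G$ as on $G$, and put $Q(\gamma)=(\ell(\gamma),\ell(\gamma))$. This is a regular class function. The vector $\ell(\gamma)$ is fixed by $\gamma$ and is orthogonal to the image of $\ad\ell(\gamma)$. So the usual formulas for the logarithm and its differential give
\begin{equation}\label{Q}
Q(\lambda,g)=2\langle\lambda,\ell(g)\rangle,\qquad\frac{d}{dt}\Big|_{t=0}Q(e^{tx}\gamma)=2\big(x,\ell(\gamma)\big).
\end{equation}

\medskip\noindent\emph{Step 1: a large orthogonal subspace.}
Let $1\le l\le n-1$. Let $\hh$ be the span of the $\log\hat\rho(u)$ with $u\in F$ pure, and define $\hh_l$ in the same way from $F_l$. Let $\kk_l$ be the projection to $\g$ of $\hh\cap\hh_l^\perp$. For $a,b\ne l$, some conjugate in $F_l$ of the square of a generator has leading term $r_{ab}$. We claim:
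\begin{quote}
$(*)$ Every $\eta(ab|cd)$, and every non-zero Lie monomial of degree $\ge2$ in the $r_{ab}$, which does not involve the index $l$, is the leading term of an element of $\kk_l$.
\end{quote}

Let $A$ be a conjugate of some $y_e$ with $e\ne l$, and let $B$ be a conjugate of $y_l^{-1}$, both by elements of $F_l$. By (C3) and \eqref{Q}, $Q(\hat\rho(AB))=0$. If $u\in F_l$ is pure, the same applies with $u^tBu^{-t}$ in place of $B$, for all integers $t$. The function $Q(\hat\rho(Au^tBu^{-t}))$ is a polynomial in $t$, so it vanishes identically. Differentiating at $t=0$ gives
\begin{equation}\label{kappa}
\ell(\hat\rho(AB))-\ell(\hat\rho(BA))\in\hh\cap\hh_l^\perp .
\end{equation}

For distinct $a,b,c,l$, choose $A$ and $B$ with permutations $\tau=(ab)$ and $\tau'=(cl)$. Let $(x_A,\tau)$ and $(x_B,\tau')$ be their images in the quotient $\g^1\rtimes S_n$ of $G$. The projector $E=\frac14(1-\tau)(1-\tau')$ maps $\g^1$ onto the line spanned by $\eta=\eta(ab|cl)$. Define $\mu$ by $E(x_A-x_B)=\mu\eta$. Modulo $\g^{\ge2}$,
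\begin{equation}\label{mu}
\begin{aligned}
\ell(\rho(AB))&=\tfrac12(1+\tau\tau')(x_A+\tau x_B)=\tfrac12(r_{ab}-r_{cl})+\mu\eta,\\
\ell(\rho(BA))&=\tau\,\ell(\rho(AB))=\tfrac12(r_{ab}-r_{cl})-\mu\eta .
\end{aligned}
\end{equation}
Conjugating $B$ by an element of $F_l$ with leading term $r_{ac}$ adds $(1-\tau')r_{ac}$ to $x_B$, and so changes $\mu$ by $-1/2$. Thus $\mu$ takes infinitely many values. By \eqref{kappa}, $\eta(ab|cl)$ is the leading term of an element of $\kk_l$. Hence so is $\eta(ab|cd)=\eta(ab|cl)-\eta(ab|dl)$.

The space $\kk_l$ is invariant under $F_l$. So its associated graded is invariant under $\ad r_{ab}$ for $a,b\ne l$. Lemma \ref{lie}(2), applied to the $n-1$ indices other than $l$, now gives $(*)$.

\medskip\noindent\emph{Step 2: the relators.}
Put $\tilde y_1=y_1$ and $\tilde y_i=y_{i-1}^{-1}y_iy_{i-1}$ for $2\le i\le n-1$. These form a basis of $\langle y_1,\dots,y_{n-1}\rangle$, and $\rho(\tilde y_i)=\sigma_i$. So $\ker\rho$ is normally generated by the Artin relators in the $\tilde y_i$, together with the words $y_ey_1^{-1}$ for $e\ge n$. Each of these relators $R$ involves at most four of the $y_e$.

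If $R\in F_l$, then $(\xi(R),0)\in\hh_l$, so $\xi(R)$ vanishes on $\kk_l$. Suppose that $\xi(R)$ is non-zero on $\g^{\ge2}$. Take a Lie monomial $x$ of the largest possible degree on which it is non-zero. This involves at most $2k+2$ indices, so we can choose $l$ occurring in neither $x$ nor $R$. This contradicts $(*)$. Therefore
\begin{equation}\label{R}
\xi(R)\textrm{ vanishes on }\g^{\ge2},\textrm{ and, by }(*)\textrm{ again, on every }\eta(ab|cd).
\end{equation}

We show next that $\xi(R)=0$ for each Artin relator. Condition (C2) passes to conjugates $y$ of the generators: $\xi(y)$ kills $\log z$ whenever $z\in P_n$ commutes with $\rho(y)$. The degree one parts of these $\log z$ span the $\tau$-invariants of $\g^1$, where $\tau$ is the permutation of $\rho(y)$. Indeed, for $\sigma$ we obtain $r_{01}$, $r_{cd}$ and $r_{0c}+r_{1c}$, with $c,d\ge2$.

Suppose that $R^{\pm1}=y'y^{-1}$, where $y$ and $y'$ are conjugates of generators. Then $\pm\xi(R)=\xi(y')-\xi(y)$ kills the $\tau$-invariants of $\g^1$, so $\tau\xi(R)=-\xi(R)$. The Artin relator in $\tilde y_i$ and $\tilde y_j$ can be written in this way both with $y=\tilde y_i$ and with $y=\tilde y_j$. So $\xi(R)$ changes sign under the permutations of both $\sigma_i$ and $\sigma_j$.

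If $|i-j|\ge2$, it follows that $\xi(R)$ is determined by its value on a single $\eta(ab|cd)$, which is zero. If $|i-j|=1$, then $\xi(R)$ transforms by the sign character of a subgroup $S_3$. Each $r_{ab}$ is fixed by a transposition of this subgroup, so again $\xi(R)=0$.

\medskip\noindent\emph{Step 3: the case $q=n-1$.}
By Step 2, $\hat\rho$ factors through $B_n$. The group $M\rtimes U$ has class $\le k+1$, so $\hat\rho$ extends to an algebraic section $G\to\hat G$. In other words $\xi$ extends to a cocycle on $G$, which still satisfies (C1). Since $S_n$ is finite, we can subtract a coboundary, keeping (C1), so that $\xi$ vanishes on $S_n$. Then $\hh$ is the graph of an $S_n$-equivariant derivation $D\colon\g\to M$. The restriction of our form to $\hh\cong\g$ is
$$\beta(x,y)=\langle Dx,y\rangle+\langle Dy,x\rangle .$$

We claim that $\beta=0$. Suppose that $\beta(x,y)\ne0$ for Lie monomials $x$ and $y$ of the largest possible total degree, and that $\deg x\ge2$. Choose $l$ occurring in neither. By $(*)$, $x$ is the leading term of an element of $\kk_l$. Also $y$ is the leading term of the projection of an element of $\hh_l$, namely the logarithm of an iterated commutator. These two elements are $\beta$-orthogonal, whereas by maximality their product is $\beta(x,y)$. This contradiction shows that $\beta$ factors through $\g^1$.

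Being $S_n$-invariant, $\beta$ is given by three numbers $\beta_0,\beta_1,\beta_2$. They are its values on two generators whose index pairs are equal, meet in one index, or are disjoint. By (C2) with $z=s_1^2$ we have $Q(\hat\rho(y_1))=0$, so $\beta_0=0$. The first vector in \eqref{mu} is isotropic for infinitely many $\mu$. Hence $2\beta_0-2\beta_2=0$ and $\beta(\eta,\eta)=4\beta_0-8\beta_1+4\beta_2=0$. Thus $\beta=0$.

It follows that $\omega(x,y)=\langle Dx,y\rangle$ is a skew-symmetric, $S_n$-invariant 2-cocycle, which we pull back to $\ch_n$. It vanishes on $\g^1\times\g^1$, because any two generators are interchanged by a permutation. Since $\ch_n$ has a quadratic presentation, its homogeneous 2-cocycles of total degree $\ge3$ are coboundaries. So $\omega(x,y)=\lambda([x,y])$ for an $S_n$-invariant functional $\lambda$ on $\ch_n$. By (C1), $\lambda$ vanishes in degrees $\ge k+2$, so $\lambda\in M$. We have $Dx=-x\lambda$. Therefore $\xi(g)=\lambda-g\lambda$ on both $U$ and $S_n$, and $\xi$ is a coboundary.

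\medskip\noindent\emph{Step 4: the case $q\ge n$.}
By the previous case we may assume that $\xi$ vanishes on $F'=\langle y_1,\dots,y_{n-1}\rangle$. This keeps (C2) and (C3), which are all that Steps 1 and 2 use. Let $e\ge n$. Then $\xi(y_e)=\xi(y_ey_1^{-1})$ vanishes on $\g^{\ge2}$ by \eqref{R}, and on the $\tau_1$-invariants of $\g^1$ by (C2).

Apply (C3) to $w=y_1gy_e^{-1}g^{-1}$, where $g\in F'$ is pure with leading term $r_{ab}$. Here $\xi(w)=-\xi(y_e)$, and $\ell(\rho(w))\equiv(\tau_1-1)r_{ab}$ modulo $\g^{\ge2}$. So $\xi(y_e)$ also vanishes on $(\tau_1-1)\g^1$, and it is zero.
\end{Proof}

\subsection{The density theorem}

By Lemma \ref{conormal} and Proposition \ref{rigid}, there are finitely many of our flows, say $\phi_1,\dots,\phi_N$, whose velocities at $x_0$ span $T_{x_0}X$ modulo $T_{x_0}L$. The morphism
$$L\times\C^N\to X,\qquad(x,t_1,\dots,t_N)\mapsto\phi_1^{t_1}\cdots\phi_N^{t_N}(x)$$
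has image in $\Y$, and its differential at $(x_0,0)$ is onto. By Lemma \ref{smooth} it is dominant. We have proved:

\begin{Theorem}[Density of ribbon surface braids]\label{dense}
If $n\ge4k+8$ and $q\ge n-1$, then $X\subset\Y$.
\end{Theorem}

\begin{Corollary}\label{reduce}
If an invariant $v$ of finite order vanishes on the ribbon surfaces of some genus, then it vanishes on all surfaces of that genus.
\end{Corollary}
\begin{Proof}
Let $v$ have order $\le k$. By (S1), (S2) and Lemma \ref{normal}, a given surface is the closure of a normal system of degree $n\ge4k+8$. The function $f_v$ is invariant under $C^m$, so it vanishes on $\Y$, and hence on $X$.
\end{Proof}

\section{The classification of invariants of finite order}

Let $v$ be an invariant of order $\le k$.

\subsection{Surfaces of positive genus}

\begin{Lemma}\label{genus}
The invariant $v$ is constant in each positive genus.
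\end{Lemma}
\begin{Proof}
Consider a ribbon system with $q\ge n$. Suppose that the permutations of the bands other than $b_e$ generate $S_n$. The group generated by these bands contains pure braids with each leading term $r_{ab}$, so it is Zariski dense in $G$. Pair moves multiply $g_e$ by any element of this group. Hence $f_v$, and with it $v$, does not change if $g_e$ is replaced by an arbitrary braid.

Regard the bands as the edges of a connected graph on the punctures. If $\sigma_1,\dots,\sigma_{i-1}$ already occur among them, extend these to a spanning tree, and replace a band outside the tree by $\sigma_i$. When all of $\sigma_1,\dots,\sigma_{n-1}$ occur, replace the remaining bands by $\sigma_1$. So $v$ takes the same value on all ribbon systems of a given degree and genus. By stabilization, $v$ is constant on the ribbon surfaces of that genus. Apply Corollary \ref{reduce} to $v$ minus this constant.
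\end{Proof}

\subsection{Ribbon 2-knots}

A ribbon 2-knot is presented by disjoint 3-balls, the \emph{bases}, joined by a tree of 1-handles which may cross the bases. An invariant of ribbon 2-knots has \emph{type $\le k$} if, for any $k+1$ crossings of a presentation, its alternating sum over the $2^{k+1}$ ways of removing some of them is zero.

\begin{Theorem}[Habiro--Kanenobu--Shima \cite{HKS}, Habiro--Shima \cite{HS}]\label{HS}
On ribbon 2-knots the $\alpha_j$, $j\ge2$, are algebraically independent, and the invariants of type $\le k$ are the polynomials of weight $\le k$ in them.
\end{Theorem}

The references use rational values and the Taylor coefficients of the normalized $\Delta_K$ at $t=1$. Passing to complex values and to the $\alpha_j$ is an extension of scalars and a triangular change of variables.

\begin{Lemma}\label{type}
Every ribbon 2-knot is the closure of a ribbon system, and the restriction of $v$ to ribbon 2-knots has type $\le k$.
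\end{Lemma}
\begin{Proof}
Subdivide the handles by inserting a new base just before and just after each crossing. Each handle now has at most one crossing. A handle with a crossing joins two new bases, which belong to no other such handle and are crossed by none.

Represent the bases by punctures on a horizontal line, with rays going up from them. In (S4), the crossings of a handle with the bases are the crossings of its arc with these rays. In four dimensions an oriented handle is determined by its ends and its sequence of signed crossings. Place the two ends of each handle with a crossing on opposite sides of all the old punctures, in the order prescribed by the sign of the crossing. Each handle is then given by an embedded arc which passes above one puncture or none. This gives a ribbon system.

Removing a crossing replaces an arc by another with the same endpoints. It therefore multiplies the corresponding $g_e$ by a pure braid. Different crossings affect different pairs. So the alternating sum over $k+1$ crossings is the value of a polynomial of degree $\le k$ on an element of $I^{k+1}$.
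\end{Proof}

Thus $v=P(\alpha_2,\dots,\alpha_k)$ on ribbon 2-knots, for a polynomial $P$ of weight $\le k$.

\subsection{The even coefficients}

\begin{Lemma}\label{even}
The polynomial $P$ does not involve $\alpha_j$ for even $j$.
\end{Lemma}
\begin{Proof}
Take $n\ge4k+8$ and $q=n-1$. With $t=e^h$, the Burau representation modulo $h^{k+2}$ extends to $G$. On $L$, let $\alpha_i$ be the coefficient of $h^i$ in $\log\det(w_1,\dots,w_{n-1})$, where $w_e=g_ev_1$. By \ref{burau} this agrees with the invariant $\alpha_i$ on systems. These are dense in $L$, so $f_v|_L=P(\alpha_2,\dots,\alpha_k)$.

By Theorem \ref{dense}, $f_v$ is invariant on $X$ under the flow (F3) applied to the two entries of the first pair. This flow fixes $L$ pointwise. At $x\in L$, the differential of its time one map adds to a tangent vector the vector with
$$a_1=a_1'=z:=(1-b_1^{-1})\nu_1$$
and all other components zero. Let $\partial_z$ be the derivative along $L$ at $x$ in this direction. By Lemma \ref{smooth},
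\begin{equation}\label{dz}
\partial_z(f_v|_L)=0\quad\textrm{for every solution $\nu$ of \eqref{lin}.}
\end{equation}
By Proposition \ref{odd} this also applies to the odd coefficients, so $\partial_z\alpha_i=0$ for odd $i$ with $3\le i\le k$.

Let $j\le k$ be even, and put
$$z_0=\big((\ad r_{01})^2+(\ad r_{02})^2+(\ad r_{12})^2\big)^{j/2-1}[r_{01},r_{02}]\in\g^j .$$
This transforms by the sign character under the permutations of $\{0,1,2\}$. Hence $(1-b_1^{-1})z_0$ and $(1-b_2^{-1})z_0$ are both congruent to $2z_0$ modulo $\g^{\ge j+1}$.

For homogeneous $c$, the element $(1-b_1^{-2})c\in(1-b_1^{-1})\g$ equals $[r_{01},c]$ up to higher terms. So Lemma \ref{lie}(1) and downward induction on the degree give
$$\g^{\ge j+1}=\sum_e\big((1-b_e^{-1})\g\cap\g^{\ge j+1}\big).$$
We can therefore correct $(\nu_1,\nu_2)=(z_0,-z_0)$ to a solution of \eqref{lin} with $z\equiv2z_0$ modulo $\g^{\ge j+1}$.

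In the Burau representation, $r_{ab}$ acts as $2h\Pi_{ab}+O(h^2)$, where $\Pi_{ab}$ is the orthogonal projection onto the corresponding root. Let $\bar w_e$ be the value of $w_e$ at $h=0$. The operator $J=[\Pi_{01},\Pi_{02}]$ is a non-zero skew operator on the plane spanned by $\bar w_1$ and $\bar w_2$, and vanishes on its orthogonal complement. We have $[\Pi,[\Pi,J]]=J$ for every rank one orthogonal projection $\Pi$ in this plane. So $z$ acts as $c_jh^jJ+O(h^{j+1})$, with $c_j\ne0$.

Now $\partial_z\log\det(w_1,\dots,w_{n-1})$ is the coefficient of $w_1$ in the expansion of $zw_1$ in the basis $(w_e)$. The vector $J\bar w_1$ is non-zero and orthogonal to $\bar w_1$, while $\bar w_2$ is not orthogonal to $\bar w_1$. Hence $J\bar w_1$ has a non-zero coefficient along $\bar w_1$. It follows that $\partial_z\alpha_i=0$ for $i<j$ and $\partial_z\alpha_j\ne0$.

Suppose that $j$ is the largest even index occurring in $P$. Then \eqref{dz} says that $\partial P/\partial\alpha_j$ vanishes at every $x\in L$. By Lemmas \ref{type} and \ref{normal}, every ribbon 2-knot occurs in $L$ for large $n$. This contradicts the algebraic independence in Theorem \ref{HS}.
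\end{Proof}

\subsection{The universal invariant}

\begin{Theorem}[Classification]\label{main}
An invariant of closed connected oriented surfaces in $S^4$ has order $\le k$ if and only if it is constant in each positive genus and is given on 2-knots by a polynomial of weight $\le k$ in $\alpha_3,\alpha_5,\alpha_7,\dots$. This polynomial is unique.
\end{Theorem}
\begin{Proof}
The genus is determined by $n$ and $m$, and degrees of polynomials add under products. So the invariants listed have order $\le k$, by Proposition \ref{odd}.

Conversely, let $v$ have order $\le k$. It is constant in each positive genus by Lemma \ref{genus}. By Lemmas \ref{type} and \ref{even}, it agrees on ribbon 2-knots with a polynomial $P(\alpha_3,\alpha_5,\dots)$ of weight $\le k$. The difference $v-P$ has order $\le k$, so it vanishes on all 2-knots by Corollary \ref{reduce}. Uniqueness follows from Theorem \ref{HS}.
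\end{Proof}

The odd $\alpha_j$ with $j\geq3$ determine, and are determined by, the ratio $\Delta_K(t)/\Delta_K(t^{-1})$ up to units of $\Q[t^{\pm1}]$. Together with Proposition \ref{hol}, this gives:

\begin{Corollary}[The Kontsevich integral of a knotted surface]\label{cor}
Two surfaces have the same invariants of finite order if and only if they have the same genus and, in genus zero, the same torsion $\Delta(t)/\Delta(t^{-1})$ up to units. Two such surfaces have the same value under every holonomy invariant.
\end{Corollary}

The last conclusion also holds for any invariant given by a polynomial in the matrix entries of the $g_i^{\pm1}$ in a representation over $\C[[h]]$ where pure braids act trivially modulo $h$. Such a polynomial is a filtered map. This covers the $R$-matrix representations of the quantum groups $U_h(\mathfrak s)$ of semisimple Lie algebras $\mathfrak s$.

The universal invariant is not trivial: a ribbon 2-knot with $\Delta_K=2-t$ has $\alpha_3=-1$. On the other hand, a spun knot has the Alexander polynomial of a classical knot. A twist-spun knot with non-zero twist is fibred with periodic monodromy \cite{Ze}, so its Alexander polynomial is a product of cyclotomic polynomials. In both cases the polynomial is symmetric, and no holonomy invariant separates the 2-knot from the unknot.

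\end{document}
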